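\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of uniqueness for stochastic\\ transport equations with $L^2_{\loc}$ vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf MSC subject classification:} 60H15, 35R60, 35F10, 35A02.

\begin{abstract}
Fedrizzi, Neves and Olivera proved uniqueness for the stochastic transport equation with a locally square integrable drift of bounded divergence and linear growth, among solutions whose weighted means have Sobolev regularity. We give a short, self-contained proof in which no Sobolev space appears and the commutator lemma is replaced by completing a square. The proof uses only that the solutions are bounded and adapted to the Brownian filtration, so it also removes the regularity assumption from the theorem.

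\medskip
\noindent{\bf R\'esum\'e.} Nous donnons une preuve courte et \'el\'ementaire du th\'eor\`eme d'unicit\'e de Fedrizzi, Neves et Olivera pour l'\'equation de transport stochastique. Elle permet aussi de supprimer l'hypoth\`ese de r\'egularit\'e en moyenne.
\end{abstract}

\section{Introduction}

The transport equation
\[
\partial_t u+b\cdot\nabla u=0
\]
describes a quantity carried by a flow with velocity $b$. Under suitable bounds on the divergence and the growth of $b$, its bounded solutions are unique when $b$ has Sobolev regularity, by R.~DiPerna and P.-L.~Lions \cite{DL}, or bounded variation, by L.~Ambrosio \cite{Amb}. Without such regularity, uniqueness can fail even for bounded divergence-free fields \cite{Dep}.

\medskip
The situation improves when the velocity is perturbed by white noise. Given a Brownian motion $B$ in $\R^d$, consider on $[0,T]\times\R^d$ the Stratonovich equation
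\begin{equation}\label{STE}
du+b\cdot\nabla u\,dt+\nabla u\circ dB_t=0,\qquad u|_{t=0}=u_0 .
\end{equation}
F.~Flandoli, M.~Gubinelli and E.~Priola \cite{FGP} proved well-posedness for H\"older drifts with suitably integrable divergence. M.~Maurelli \cite{Mau} used Wiener chaos to reduce uniqueness, among solutions adapted to the Brownian filtration, to uniqueness for a deterministic parabolic equation.

E.~Fedrizzi, W.~Neves and C.~Olivera \cite{FNO} treated drifts in $L^2_\loc$ with bounded divergence and linear growth at infinity. They showed that, if $F$ is the stochastic exponential of a deterministic function $h(t)$, then the mean $V=\E[Fu]$ solves
\begin{equation}\label{para}
\partial_t V+(b+h)\cdot\nabla V=\tfrac12\Delta V ,
\end{equation}
and that these means determine $u$. Their main result, \cite[Theorem 4.2]{FNO}, is uniqueness among \emph{quasiregular} solutions, whose means are required to lie in $L^2_tH^1_x\cap C_tL^2_x$. The same requirement is made in the later work \cite{NO}.

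\medskip
All the uniqueness proofs for \eqref{para} with an $L^2$ drift that we know pass through the bound $\nabla V\in L^2$. In \cite{FNO} it is assumed, and it feeds the commutator lemma of C.~Le Bris and P.-L.~Lions \cite{LBL04,LBL08}. In the variational proof, written out recently for the Fokker--Planck equation in \cite[Theorem 3.1(a)]{Cont}, it is again assumed, and it is used with the Lions--Magenes lemma and the Sobolev chain rule. Both proofs end with tail estimates that remove a cut-off. On the torus, P.~Bonicatto, G.~Ciampa and G.~Crippa \cite[Lemma 3.1, Theorem 3.3]{BCC} derive the gradient bound for divergence-free drifts from a commutator estimate in $L^2_tH^{-1}_x$, and obtain uniqueness as a consequence.

\medskip
The purpose of this note is to prove the theorem of \cite{FNO} without ever estimating $\nabla V$. Put $c=b+h$, and let $v$ and $J$ be mollifications of $V$ and $cV$. In the equation for $v^2$, every term has an obvious limit except those on the left of the inequality
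\begin{equation}\label{square}
2(J-cv)\cdot\nabla v-|\nabla v|^2\le |J-cv|^2 .
\end{equation}
The right side tends to zero in $L^1_\loc$, because $J$ and $cv$ both tend to $cV$ in $L^2_\loc$. Hence $V^2$ is a subsolution of \eqref{para}. Gr\"onwall's lemma, applied to the supremum of the averages of $V^2$ over large balls, then gives uniqueness with no tail estimate. Since only the boundedness of $V$ is used, we obtain uniqueness among \emph{all} bounded weak solutions adapted to the Brownian filtration. In \cite[Remark 2.5]{FNO}, dropping the regularity in mean is discussed only for drifts in $W^{1,1}_\loc$.

\medskip
The reduction to \eqref{para} is that of \cite{FNO}; we reprove it for completeness. The idea of letting the diffusion absorb the mollification error is in \cite{BCC}, where the commutator is written as the divergence of $cv-J$. Suprema of normalized energies over large balls are familiar from the theory of non-decaying Navier--Stokes flows, see for example \cite{BKT}. Our simplification is to carry out the absorption pointwise, so that the gradient is discarded before the limit is taken, and to close the estimate with such a supremum.

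\medskip
Section \ref{DEF} fixes the setting and derives the equation for the means. Section \ref{UNIQUE} contains the uniqueness theorem. The Appendix proves the one classical fact about stochastic exponentials that we need. Beyond It\^o calculus and basic real analysis, no outside result is used in the proof.

\section{Definition of weak solutions}\label{DEF}

Let $B$ be a standard Brownian motion in $\R^d$ on $(\Omega,\calF,\PP)$, let $(\calF_t)_{t\in[0,T]}$ be its augmented natural filtration, and assume $\calF=\calF_T$. We write $K_r=\{x\in\R^d:|x|\le r\}$.

\begin{hypothesis}\label{hyp}
The vector field $b$ satisfies
\begin{equation}\label{con1}
b\in L^2_\loc([0,T]\times\R^d),\qquad \dive b\in L^1_\loc([0,T]\times\R^d).
\end{equation}
Moreover, there are an integer $R\ge1$ and a nonnegative $\beta\in L^1(0,T)$ such that, almost everywhere,
\begin{equation}\label{con2}
\dive b(t,x)\le\beta(t),\qquad\text{and}\qquad |b(t,x)|\le\beta(t)\,|x|\quad\text{if } |x|>R .
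\end{equation}
\end{hypothesis}

\begin{definition}\label{defsol}
Let $u_0\in L^\infty(\R^d)$. A function $u\in L^\infty(\Omega\times[0,T]\times\R^d)$ is a weak solution of \eqref{STE} if, for every $\vp\in C_c^\infty(\R^d)$, the process $\int u(t,x)\vp(x)\,dx$ has a modification $u_t(\vp)$ which is a continuous $\calF_t$-semimartingale, and
\begin{equation}\label{weak}
u_t(\vp)=\int u_0\vp\,dx+\int_0^t\!\!\int u\,\dive(b\vp)\,dx\,ds+\sum_{i=1}^d\int_0^t u_s(\partial_i\vp)\circ dB^i_s .
\end{equation}
Here $\dive(b\vp)=b\cdot\nabla\vp+\vp\dive b$.
\end{definition}

We fix a bounded, jointly measurable representative of $u$. Then $u_t(\vp)=\int u(t,x)\vp(x)\,dx$ for almost every $(\omega,t)$, so the continuous process $u_t(\vp)$ is bounded by $\|u\|_\infty\|\vp\|_{L^1}$.

\begin{remark}\label{rem:FNO}
The assumptions of \cite[Theorem 4.2]{FNO} are $u_0\in L^2\cap L^\infty$, $b\in L^2_\loc([0,T]\times\R^d)$, and, for some $R>0$,
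\[
\dive b\in L^1\big([0,T];L^\infty(\R^d)\big),\qquad \frac{b}{1+|x|}\in L^1\big([0,T];L^\infty(\R^d\setminus K_R)\big).
\]
After enlarging $R$, they imply Hypothesis \ref{hyp}. The quasiregular weak solutions of \cite[Definition 2.3]{FNO} are those weak solutions, in the sense of Definition \ref{defsol}, which in addition are square integrable and have all their means $\E[Fu]$ in $L^2_tH^1_x\cap C_tL^2_x$.
\end{remark}

For a step function $h:[0,T]\to\R^d$, the stochastic exponential
\[
F^h_t=\exp\Big(\int_0^t h\cdot dB-\frac12\int_0^t|h|^2\,ds\Big)
\]
is a positive square integrable martingale with mean one, and $dF^h_t=F^h_t\,h\cdot dB_t$. To encode a zero initial condition, we extend functions of time by zero to $t<0$ and work on
\[
Q=(-\infty,T)\times\R^d .
\]

\begin{lemma}\label{lem:mean}
Let $u$ be a weak solution with $u_0=0$, let $h$ be a step function, and put $c=b+h$. Then $V(t,x)=\E[F^h_T\,u(t,x)]$ is bounded and satisfies, in the sense of distributions on $Q$,
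\begin{equation}\label{eqV}
\partial_tV-\tfrac12\Delta V+\dive(cV)=V\dive c .
\end{equation}
\end{lemma}

\begin{proof}
Write $F=F^h$. Clearly $|V|\le\|u\|_\infty$. Since $\E[F_Tu_t(\vp)]=\E[F_tu_t(\vp)]$ for all $t$ and $\vp$, we also have $V(t,x)=\E[F_tu(t,x)]$ almost everywhere.

Equation \eqref{weak} for $\partial_i\vp$ gives $d[u(\partial_i\vp),B^i]_t=u_t(\partial_i^2\vp)\,dt$, so the It\^o correction in \eqref{weak} is $\frac12\int_0^tu_s(\Delta\vp)\,ds$. By It\^o's product rule,
\begin{align*}
F_tu_t(\vp)={}&\int_0^tF_s\int u\,\big(\tfrac12\Delta\vp+\dive(c\vp)\big)\,dx\,ds\\
&+\int_0^tF_s\big(u_s(\nabla\vp)+u_s(\vp)h(s)\big)\cdot dB_s ,
\end{align*}
where the term $h\cdot\nabla\vp$ in $\dive(c\vp)$ comes from the bracket of $F$ and $u(\vp)$. The stochastic integrand is bounded by a constant times $F_s$, so the last integral has mean zero. Taking expectations, we obtain for almost every $t$
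\[
\int V(t,x)\vp(x)\,dx=\int_0^t\!\!\int V\big(\tfrac12\Delta\vp+\dive(c\vp)\big)\,dx\,ds .
\]
This also holds for $t<0$, where both sides vanish. Differentiating in $t$ gives \eqref{eqV} on test functions $\theta(t)\vp(x)$, and these span a dense subspace of $C_c^\infty(Q)$.
\end{proof}

\section{Uniqueness}\label{UNIQUE}

The key lemma says that the square of a bounded solution of \eqref{eqV} is a subsolution.

\begin{lemma}\label{lem:square}
Let $c\in L^2_\loc(Q;\R^d)$ with $\dive c\in L^1_\loc(Q)$. If $V\in L^\infty(Q)$ satisfies \eqref{eqV}, then, in the sense of distributions on $Q$,
\begin{equation}\label{sub}
\partial_tV^2-\tfrac12\Delta V^2+\dive(cV^2)\le V^2\dive c .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$, $J$ and $S$ be the convolutions of $V$, $cV$ and $V\dive c$ with a standard mollifier in $(t,x)$ at scale $\varepsilon$. For $t<T-\varepsilon$ they are smooth, and
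\[
\partial_tv-\tfrac12\Delta v+\dive J=S .
\]
Multiply by $2v$ and subtract the identity $\dive(cv^2)=v^2\dive c+2v\,c\cdot\nabla v$, which holds because $v$ is smooth. Using \eqref{square}, we get
\begin{align*}
\partial_tv^2-\tfrac12\Delta v^2+\dive(2vJ-cv^2)
&=2vS-v^2\dive c+2(J-cv)\cdot\nabla v-|\nabla v|^2\\
&\le 2vS-v^2\dive c+|J-cv|^2 .
\end{align*}
Let $\varepsilon\to0$. Then $v\to V$ boundedly and almost everywhere, $J\to cV$ in $L^2_\loc$, and $S\to V\dive c$ in $L^1_\loc$. By dominated convergence, $cv\to cV$ in $L^2_\loc$ as well. Hence the four functions
\[
v^2,\qquad 2vJ-cv^2,\qquad 2vS-v^2\dive c,\qquad |J-cv|^2
\]
converge in $L^1_\loc(Q)$ to $V^2$, $cV^2$, $V^2\dive c$ and $0$ respectively. This proves \eqref{sub}.
\end{proof}

By Remark \ref{rem:FNO}, the following result contains \cite[Theorem 4.2]{FNO}.

\begin{theorem}\label{uni}
Assume Hypothesis \ref{hyp}. Any two weak solutions of \eqref{STE} with the same initial condition $u_0\in L^\infty(\R^d)$ coincide almost everywhere on $\Omega\times[0,T]\times\R^d$.
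\end{theorem}

\begin{proof}
Let $u$ be the difference of the two solutions, which is a weak solution with zero initial condition. Fix a step function $h$, and let $c$ and $V$ be as in Lemma \ref{lem:mean}. By Lemma \ref{lem:square}, $V$ satisfies \eqref{sub}.

\medskip
{\it Step 1: Localization.} Choose a smooth $\chi:\R^d\to[0,1]$, equal to $1$ on $K_1$ and supported in $K_2$. For integers $r\ge R$ put $\chi_r(x)=\chi(x/r)$. The gradient of $\chi_r$ is of order $1/r$ and vanishes outside $\{r<|x|\le2r\}$, where $|b|\le2r\beta(t)$. Thus \eqref{con2} gives
\[
\tfrac12\Delta\chi_r+c\cdot\nabla\chi_r+\chi_r\dive c\le\gamma(t)\,\mathbf 1_{K_{2r}},\qquad \gamma=C\,(1+|h|+\beta)\in L^1(0,T),
\]
with $C$ depending only on $\chi$. Testing \eqref{sub} against $\chi_r$ yields
\[
\frac{d}{dt}\int V^2\chi_r\,dx\le\gamma(t)\int_{K_{2r}}V^2\,dx
\]
in the sense of distributions on $(-\infty,T)$. Since $V=0$ for $t<0$, it follows that, for almost every $t\in(0,T)$,
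\begin{equation}\label{balls}
\int_{K_r}V^2(t,x)\,dx\le\int_0^t\gamma(s)\int_{K_{2r}}V^2(s,x)\,dx\,ds .
\end{equation}

\medskip
{\it Step 2: The means vanish.} The function
\[
m(t)=\sup_{r\in\mathbb N,\ r\ge R}\ r^{-d}\int_{K_r}V^2(t,x)\,dx
\]
is measurable, and it is bounded because $V$ is. Dividing \eqref{balls} by $r^d$ and taking the supremum, we find
\[
m(t)\le2^d\int_0^t\gamma(s)\,m(s)\,ds\qquad\text{for almost every }t\in(0,T).
\]
By Gr\"onwall's lemma $m=0$ almost everywhere, and hence $V=0$ almost everywhere.

\medskip
{\it Step 3: Conclusion.} Let $h$ range over the countable family $\calH$ of the Appendix. For almost every $(t,x)$, Step 2 gives $\E[F^h_T\,u(t,x)]=0$ for all $h\in\calH$ simultaneously, so $u(t,x)=0$ almost surely by Lemma \ref{lem:total}. Fubini's theorem completes the proof.
\end{proof}

\begin{remark}
Under the assumptions recalled in Remark \ref{rem:FNO}, a quasiregular weak solution exists by \cite[Theorem 3.1]{FNO}. Theorem \ref{uni} then shows that every weak solution is quasiregular.
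\end{remark}

\begin{remark}
The choice of filtration matters only in Step 3. If $u$ is adapted to a larger filtration for which $B$ is still a Brownian motion, the same proof shows that $\E[u(t,x)\,|\,\calF_T]$ is determined by $u_0$. As in \cite{FNO}, no uniqueness of $u$ itself is asserted in that case.
\end{remark}

\appendix
\section{Appendix}

Let $\calH$ be the countable set of step functions $h:[0,T]\to\QQ^d$ that, for some $n$, are constant on each of the $2^n$ intervals of the uniform partition of $[0,T]$. The following fact and its proof are classical; compare \cite[Lemma 4.3.2]{Oks}.

\begin{lemma}\label{lem:total}
If $Y$ is a bounded $\calF_T$-measurable random variable and $\E[F^h_TY]=0$ for all $h\in\calH$, then $Y=0$ almost surely.
\end{lemma}

\begin{proof}
Let $G_n\in\R^N$, $N=d\,2^n$, be the vector of increments of $B$ over the $n$-th partition. For $z\in\QQ^N$, the variable $e^{z\cdot G_n}$ is a constant multiple of some $F^h_T$ with $h\in\calH$. So the entire function $z\mapsto\E[Ye^{z\cdot G_n}]$ vanishes on $\QQ^N$, hence on $\R^N$, hence on $\mathbb C^N$. Taking $z$ imaginary, we see that the signed measure $A\mapsto\E[Y\mathbf 1_{\{G_n\in A\}}]$ has zero Fourier transform. Therefore $\E[Y\,|\,G_n]=0$. The $\sigma$-algebras $\sigma(G_n)$ increase and generate $\calF_T$ up to null sets, so $Y=0$ by martingale convergence.
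\end{proof}

\end{document}
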